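\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[The sharp threshold for Fourier uniqueness]{The sharp $L^p$ threshold for functions with Fourier support in fractal subsets of analytic manifolds}
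\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B10; Secondary 28A78, 32B20, 42B20}
\keywords{Fourier support, Hausdorff dimension, Fourier uniqueness, constructible functions, random measures}

\begin{document}

\begin{abstract}
Let $\M\subset\R^d$ be a real-analytic submanifold of dimension $m<d$, and let $0<\alpha\le m$. We identify the exponent $p_\M(\alpha)$ below which every $f\in L^{p,\infty}(\R^d)$ with Fourier support in a compact subset of $\M$ of Hausdorff dimension at most $\alpha$ must vanish, and above which there are counterexamples. It is determined by the growth rates of two mixed norms of a localized oscillatory integral. No curvature, rank or symmetry assumption is needed.

The exponent is never smaller than the exponent $1+P_\M/\alpha$ of Cao and Pham. We compute it for all quadratic manifolds and all products of moment curves. Already on the cylinder over the twisted cubic it can exceed, at the same time, the exponent of Cao and Pham, the classical exponent $2d/\alpha$, and the exponent of the full manifold.

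On every $C^k$ manifold of type $k$ with a common rank profile, we also show that the threshold is exactly $\max\{2d/\alpha,1+P_\M/\alpha\}$ when $\alpha\le1/k$.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\M\subset\R^d$ be a submanifold of dimension $m$, where $1\le m<d$, and let $0<\alpha\le m$. For which $p$ does the implication
\begin{equation}\label{eq:question}
 f\in L^{p}(\R^d),\qquad \supp\widehat f\subset E\quad\Longrightarrow\quad f=0
\end{equation}
hold for all compact sets $E\subset\M$ with $\dimH E\le\alpha$?

Capacity arguments give \eqref{eq:question} for $p<2d/\alpha$ without using $\M$ \cite{Kahane}. Agranovsky and Narayanan \cite{AN} included the endpoint when $\alpha=m$. On the moment curve $\Gamma_d=\{(t,\ldots,t^d):t\in\R\}$ with $d\ge3$, the true threshold is the larger number $1+d(d+1)/(2\alpha)$. This is due to Guo, Iosevich, Zhang, and Zorin-Kranich \cite{GIZZ} for $\alpha=1$, and to Duan, Pham, and Ryou \cite{DPR} for fractal subsets whose size is measured by covering numbers.

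The closest earlier result is that of Cao and Pham \cite{CP}. Suppose that $\M$ is of class $C^k$ and that, at every point, the derivatives of orders $1,\ldots,j$ of a parametrization span a space of dimension $r_j$, with $r_{k-1}<r_k=d$. One says that $\M$ has type $k$ and a \emph{common rank profile}. They proved \eqref{eq:question}, even for $f\in L^{p,\infty}$, when
\begin{equation}\label{eq:CP}
 p<1+\frac{P_\M}{\alpha},\qquad P_\M=\sum_{j=1}^kj(r_j-r_{j-1}),\quad r_0=0.
\end{equation}
They also showed that this range is sharp on $\Gamma_3\times\Gamma_3$.

In general, however, the threshold is not a function of $d$, $P_\M$ and $\alpha$. The number $P_\M$ records the volume of the box that encloses a small cap of $\M$. It does not record how the boxes of different caps are placed relative to one another, or what happens inside one cap. We show that two integrals capture all the missing information when $\M$ is analytic.

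Write $e(t)=e^{2\pi it}$, and $g_\delta=\delta^{-n}g(\cdot/\delta)$ for a function $g$ on $\R^n$. In each dimension $n$, fix a nonnegative $\phi\in C_c^\infty(B(0,1))$ with $\phi(0)>0$ and $\int\phi=1$.

\begin{definition}\label{def:main}
A \emph{patch} of $\M$ is a map $F:U\to\M$, where $U\subset\R^n$ is an open ball and $1\le n\le m$, which in suitable orthonormal coordinates has the form $F(u)=(u,\Phi(u))$ with $\Phi$ analytic near $\overline U$. For small $\delta>0$, set
\[
 I_\delta(u,x)=\int_{\R^n}e(x\cdot F(v))\,\phi_\delta(v-u)\,dv,\qquad u\in U,\ x\in\R^d.
\]
For $2<p<\infty$ and $\alpha>0$, the patch is \emph{$(p,\alpha)$-admissible} if, as $\delta\downarrow0$,
\begin{align}
 \int_{\R^d}\int_U|I_\delta(u,x)|^p\,du\,dx&=O(\delta^{-\alpha(p-1)}),\label{eq:A}\\
 \int_{\R^d}\Big(\int_U|I_\delta(u,x)|^2\,du\Big)^{p/2}dx&=O(\delta^{-\alpha p/2}).\label{eq:B}
\end{align}
Let $p_\M(\alpha)$ be the infimum of all $p$ for which $\M$ has a $(p,\alpha)$-admissible patch, with $\inf\varnothing=\infty$.
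\end{definition}

Our main result states that $p_\M(\alpha)$ is the threshold. In particular, it does not depend on $\phi$.

\begin{theorem}\label{thm:main}
Let $\M\subset\R^d$ be a real-analytic submanifold of dimension $m$, where $1\le m<d$, and let $0<\alpha\le m$.
\begin{enumerate}
\item[(i)] Let $1\le p<p_\M(\alpha)$, and let $E\subset\M$ be compact with $\dimH E\le\alpha$. If $f\in L^{p,\infty}(\R^d)$ is a tempered distribution and $\supp\widehat f\subset E$, then $f=0$.
\item[(ii)] If $p_\M(\alpha)<p<\infty$, there is a probability measure $\mu$ with compact support in $\M$ such that $\dimH\supp\mu\le\alpha$ and $\widehat\mu\in L^p(\R^d)$.
\end{enumerate}
\end{theorem}

The two earlier ranges correspond to the simplest lower bounds for the two integrals. Since $|I_\delta|\ge1/2$ for $|x|\le c/\delta$, the left side of \eqref{eq:B} is at least a constant times $\delta^{-d}$. If $\M$ has a common rank profile, then $F(B(u,\delta))$ lies in a box of volume $O(\delta^{P_\M})$ by \cite[Lemma~3.1]{CP}, and $|I_\delta(u,\cdot)|\ge1/2$ on a small multiple of the dual box. The left side of \eqref{eq:A} is then at least a constant times $\delta^{-P_\M}$. Hence
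\begin{equation}\label{eq:lower}
 p_\M(\alpha)\ge\frac{2d}{\alpha},\qquad p_\M(\alpha)\ge1+\frac{P_\M}{\alpha},
\end{equation}
the second inequality holding whenever $P_\M$ is defined.

Several recent papers treat the case $\alpha=m$. Cao, Li, Miao, and Pang \cite[Proposition~7.13]{CLMP} and Deodhar \cite{Deo} give ranges in terms of $m$ and $d$. Deodhar also bounds the threshold of a quadratic manifold by sublevel estimates for its normal Hessians, computes it in codimension two, and asks what information about a manifold determines it in general. Bi and Sun \cite{BS} obtain a range for Parsell--Vinogradov manifolds that is sharp in dimension two and in degree two. Deodhar and Iosevich \cite{DI} improve the exponent $2d/\alpha$ under a further hypothesis on the Fourier ratio of the measure. By part~(ii), the range in part~(i) contains, up to its endpoint, every range that can be stated in terms of an analytic manifold and the dimension of $E$.

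The threshold can be evaluated in two large families.

\begin{theorem}\label{thm:explicit}
Let $0<\alpha\le m$.
\begin{enumerate}
\item[(i)] Let $\M=\Gamma_{k_1}\times\cdots\times\Gamma_{k_m}$, where $k_i\ge1$ and $\max_ik_i\ge2$. With $P_i=k_i(k_i+1)/2$,
\[
 p_\M(\alpha)=\max\Bigg\{1+\max_iP_i,\ \ 1+\frac{\sum_iP_i}{\alpha},\ \
 \max_{S\subset\{1,\ldots,m\}}\frac{2\sum_{i\in S}(P_i+1)+2\sum_{i\notin S}k_i}{\alpha+|S|}\Bigg\}.
\]
\item[(ii)] Let $\M$ be the graph of real quadratic forms $Q_1,\ldots,Q_{d-m}$ on $\R^m$, and put $H_y=\sum_jy_jD^2Q_j$. Then $p_\M(\alpha)=\max\{2d/\alpha,p_Q\}$, where
\[
 p_Q=\inf\Big\{p>2:\int_{\R^{d-m}}\det(I+H_y^2)^{(2-p)/4}\,dy<\infty\Big\}.
\]
\end{enumerate}
\end{theorem}

\begin{example}
For the cylinder $\M=\{(u,u^2,u^3,v)\}\subset\R^4$ we have $P_\M=7$, and
\[
 p_\M(\alpha)=\begin{cases}8/\alpha,&0<\alpha\le1,\\ 16/(\alpha+1),&1\le\alpha\le9/7,\\ 7,&9/7\le\alpha\le2.\end{cases}
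\]
For $1<\alpha<9/7$, this is strictly larger than the classical exponent $8/\alpha$, the exponent $1+7/\alpha$ in \eqref{eq:CP}, and the threshold $7$ of the whole cylinder. At $\alpha=7/6$, the best of those three bounds gives $p<7$, whereas the sharp range is $p<96/13$.
\end{example}

Since $|I_\delta|\le1$, admissibility improves as $p$ grows:
\begin{equation}\label{eq:mono}
 (p,\alpha)\text{-admissible}\quad\Longrightarrow\quad(p_1,\alpha p/p_1)\text{-admissible}\qquad(p_1>p).
\end{equation}
We can therefore read Theorem~\ref{thm:main} as an optimal lower bound for dimension.

\begin{corollary}[A sharp uncertainty principle]\label{cor:up}
Let $\M$ be as in Theorem~\ref{thm:main} and let $2<p<\infty$. Let $\alpha_\M(p)$ be the infimum of all $\alpha$ for which $\M$ has a $(p,\alpha)$-admissible patch. If $\mu\ne0$ is a distribution with compact support in $\M$ and $\widehat\mu\in L^{p_0,\infty}$ for some $1\le p_0<p$, then
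\[
 \dimH\supp\mu\ge\alpha_\M(p).
\]
For every $\alpha>\alpha_\M(p)$, some compactly supported probability measure $\mu$ on $\M$ satisfies $\widehat\mu\in L^p$ and $\dimH\supp\mu\le\alpha$.
\end{corollary}

\begin{proof}
If $0<\alpha\le m$ and $\dimH\supp\mu\le\alpha$, then $p>p_0\ge p_\M(\alpha)$ by Theorem~\ref{thm:main}(i). Thus $\alpha_\M(p)\le\alpha$ by \eqref{eq:mono}. The second assertion is Proposition~\ref{prop:random} below.
\end{proof}

The construction of measures does not require analyticity. It settles the problem for small $\alpha$ on every manifold considered in \cite{CP}.

\begin{theorem}\label{thm:Ck}
Let $k\ge2$, and let $\M\subset\R^d$ be a $C^k$ submanifold of type $k$ with a common rank profile. Let $0<\alpha\le1/k$ and
\[
 \max\Big\{\frac{2d}{\alpha},\,1+\frac{P_\M}{\alpha}\Big\}<p<\infty.
\]
Then there is a probability measure $\mu$ with compact support in $\M$ such that $\dimH\supp\mu\le\alpha$ and $\widehat\mu\in L^p(\R^d)$. In view of \cite{Kahane,CP}, the maximum above is the threshold for \eqref{eq:question}.
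\end{theorem}

We make no claim at the endpoint $p=p_\M(\alpha)$, and our uniqueness argument does not cover manifolds that are merely smooth. We also do not have a closed formula for $p_\M(\alpha)$ in general. By Corollary~\ref{cor:tarry}, such a formula would include the convergence exponent of Tarry's problem in all dimensions.

\subsection*{Proof outline}
For Theorem~\ref{thm:main}(ii), we repeatedly replace a smooth density by about $\delta^{-\alpha}$ randomly placed bumps of radius $\delta$. The two terms of Rosenthal's inequality for the error are the integrals in \eqref{eq:A} and \eqref{eq:B}. Random constructions for this problem appear in \cite{Dob,DPR}.

The main work is part~(i). We must turn the failure of an estimate for smooth bumps into information about an arbitrary distribution. When $\M$ has enough affine symmetries, one can smooth the distribution by averaging over them; see the discussion of Zhu's affine smoothing argument in \cite{Denson}. A general analytic manifold has no symmetries, and we proceed in three steps.
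\begin{enumerate}
\item[(a)] We average $|I_\delta(u,tx)|^2$ over $t$. After a change of bump, the result is a constructible function in the sense of Cluckers and Miller, and it controls the original quantity up to a small power of $\delta$. This step follows ideas in the stationary set method of Basu, Guo, Zhang, and Zorin-Kranich \cite{BGZZ}.
\item[(b)] If \eqref{eq:A} or \eqref{eq:B} fails on every ball, we choose a constructible dual weight that witnesses the failure. From it we synthesize a function on the patch. Away from a lower-dimensional set, this function is large and varies slowly.
\item[(c)] Dividing by this function, we reproduce every cutoff at scale $\delta$ with a small dual norm. A partition of unity across scales, used as in \cite{CP}, then confines the Fourier support to the lower-dimensional set. Descent on the dimension finishes the proof.
\end{enumerate}
The last step is the reason that Definition~\ref{def:main} allows patches with $n<m$.

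\subsection*{Organization}
Section~\ref{sec:prelim} collects the Fourier-analytic and geometric tools. Section~\ref{sec:unique} proves Theorem~\ref{thm:main}(i), and Section~\ref{sec:exist} proves Theorems~\ref{thm:main}(ii) and~\ref{thm:Ck}. Applications are in Section~\ref{sec:app}, and the computations for Theorem~\ref{thm:explicit} are in Section~\ref{sec:ex}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We use $\widehat f(\xi)=\int e(-x\cdot\xi)f(x)\,dx$, and $q'$ is the exponent conjugate to $q$. Constants in $\lesssim$ and $\approx$ never depend on $\delta$, which is always taken small. In a mixed norm $L^p_xL^q_u$, the norm in $u$ is taken first. Thus \eqref{eq:A} and \eqref{eq:B} say that $\|I_\delta\|_{L^p_xL^q_u(U)}\lesssim\delta^{-\alpha/q'}$ for $q=p$ and $q=2$.

A subset of $\R^n$ is \emph{thin} if it is contained in a countable union of analytic submanifolds of dimension less than $n$. The zero set of a nonzero analytic function $g$ on a connected open set is thin, since it is covered by the sets $\{\partial^\nu g=0,\ \nabla\partial^\nu g\ne0\}$.

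\subsection{Distributions on a graph}
Let $F:U\to\R^d$ be a patch, and write $x=(x',x'')\in\R^n\times\R^{d-n}$. For a compactly supported distribution $T$ on $U$, set
\[
 \E T(x)=\la T,e(x\cdot F)\ra.
\]
If $\E T\in L^p$, then $\E T$ is bounded, because it has compact Fourier support. Hence $\widehat T$ is bounded and $T$ has order at most $n+1$. For $g\in C_c^{n+1}(\R^n)$, Fourier inversion gives
\begin{equation}\label{eq:mult}
 \E(gT)(x)=\int_{\R^n}\widehat g(\xi)\,\E T(x'+\xi,x'')\,d\xi,\qquad
 \|\E(gT)\|_p\le\|\widehat g\|_1\|\E T\|_p.
\end{equation}

The first lemma is the standard removal of transverse derivatives.

\begin{lemma}\label{lem:tangential}
Let $0\ne f\in L^p(\R^d)$, and suppose that $\supp\widehat f$ is a compact subset of $F(U)$. Then there is a compactly supported distribution $T\ne0$ on $U$ with $\E T\in L^p$ and $F(\supp T)\subset\supp\widehat f$.
\end{lemma}

\begin{proof}
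The product $(\xi''-\Phi(\xi'))^\nu\widehat f$ vanishes when $|\nu|$ exceeds the order of $\widehat f$. Choose a nonzero product with $|\nu|$ maximal. It is annihilated by every component of $\xi''-\Phi(\xi')$, so it is the pushforward under $F$ of a distribution $T$. Multiplication of $\widehat f$ by a smooth function is convolution of $f$ with a Schwartz function, so $\E T\in L^p$.
\end{proof}

For $q=2$, the next lemma is a form of C\'ordoba's square function estimate \cite{Cordoba}.

\begin{lemma}\label{lem:square}
Let $2\le q\le p<\infty$ and $\E T\in L^p$. Let $(\varphi_u)_{u\in\R^n}$ be a measurable family of $C^{n+1}$ functions with $\supp\varphi_u\subset\overline B(u,\delta)$ and $|\partial^\nu\varphi_u|\lesssim\delta^{-n-|\nu|}$ for $|\nu|\le n+1$. Then
\[
 \|\E(\varphi_uT)(x)\|_{L^p_xL^q_u}\lesssim\delta^{-n/q'}\|\E T\|_p.
\]
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(\R^n)$ equal to one on the unit ball, and put
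\[
 R_0(u,x)=\E\big(\chi_\delta(\cdot-u)T\big)(x)=\int e(-u\cdot\xi)\widehat\chi(\delta\xi)\,\E T(x'+\xi,x'')\,d\xi.
\]
The Hausdorff--Young inequality in $u$, followed by Minkowski's inequality with $q'\le p$, gives
\[
 \|R_0\|_{L^p_xL^q_u}\le\|\widehat\chi(\delta\,\cdot)\|_{q'}\|\E T\|_p\lesssim\delta^{-n/q'}\|\E T\|_p.
\]
The function $z\mapsto\delta^n\varphi_u(u+\delta z)$ is unchanged when multiplied by $\chi$, and its Fourier transform is $O((1+|\eta|)^{-n-1})$. Therefore
\[
 |\E(\varphi_uT)(x)|\lesssim\int(1+|\eta|)^{-n-1}\,|R_0(u,(x'+\eta/\delta,x''))|\,d\eta.
\]
Taking the mixed norm proves the lemma.
\end{proof}

\subsection{Phases of finite type}

\begin{lemma}\label{lem:vdc}
Let $D\subset\R^n$ be a closed ball, let $k\ge2$, and let $\mathcal K$ be a compact set of real functions in $C^k(D)$. Suppose that $\sum_{1\le|\nu|\le k}|\partial^\nu\Psi|>0$ on $D$ for each $\Psi\in\mathcal K$. Then, uniformly in $\Psi\in\mathcal K$, $\lambda\ge1$, $t>0$ and $g\in C_c^\infty(\operatorname{int}D)$,
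\[
 \Big|\int e(\lambda\Psi)g\Big|\lesssim\lambda^{-1/k}(\|g\|_1+\|\nabla g\|_1),\qquad
 |\{u\in D:|\nabla\Psi(u)|\le t\}|\lesssim t^{1/k}.
\]
\end{lemma}

\begin{proof}
By compactness there are $c>0$ and a finite cover of $D$ by small balls with the following property. For each $\Psi$ and each ball, some directional derivative $\partial_\omega^j\Psi$, with $|\omega|=1$ and $1\le j\le k$, has modulus at least $c$ on the part of the ball in $D$. Use a partition of unity and work on lines parallel to $\omega$. If $j\ge2$, apply van der Corput's lemma \cite[Chapter~VIII, \S1]{Stein} to $\Psi$, and the corresponding sublevel estimate to $\partial_\omega\Psi$. If $j=1$, integrate by parts, and note that the sublevel set misses the ball for $t<c$.
\end{proof}

\subsection{Constructible functions}
\emph{Subanalytic} will always mean globally subanalytic. This class contains the semialgebraic functions and the restrictions to a closed ball of functions analytic near that ball. It is closed under composition. A function is \emph{constructible} if it is a finite sum of finite products of subanalytic functions and logarithms of positive subanalytic functions. As $|\log S|\le S+1/S$, every constructible function has a subanalytic majorant. We use the following known facts.

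\begin{enumerate}
\item[(C1)] Constructible functions are definable in the o-minimal structure $\R_{\mathrm{an},\exp}$; see \cite{vdDM}. In one variable they therefore have one-sided limits in $[-\infty,\infty]$. If $H(\theta,\lambda)$ is constructible and $M\in\N$, then for each $\theta$ one can remove from $\R$ a number of points bounded independently of $\theta$ so that, on each remaining interval, $H(\theta,\cdot)$ is $C^{M}$ and each of its first $M$ derivatives has constant sign.
\item[(C2)] If $f(\theta,z)$ is constructible, and integrable in $z$ for every $\theta$, then $\int f(\theta,z)\,dz$ is constructible \cite[Theorem~1.3]{CM11}.
\item[(C3)] If $f(\theta,t)$ is constructible and tends to zero as $t\to+\infty$ for every $\theta$, then there are $c>0$ and a subanalytic $g>0$ with $|f(\theta,t)|\le t^{-c}$ for $t>g(\theta)$ \cite[Proposition~1.5]{CM11}.
\item[(C4)] Let $f(u,\delta)$ be subanalytic on $U\times(0,\delta_0)$. Near each $u_0$ outside a thin subset of $U$, and for small $\delta$, either $f=0$ or $f=\delta^ah(u,\delta^{1/N})$, where $a\in\mathbb Q$, $N\in\N$, and $h$ is analytic and nonzero at $(u_0,0)$. This is the preparation theorem of Lion and Rolin \cite{LR}, as stated in \cite[Theorem~2.4]{CM11}, applied on the cylinders adjacent to $\delta=0$. In particular, a subanalytic function of $\delta$ alone is $O(\delta^{-C})$ for some $C$.
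\item[(C5)] Let $1<r<\infty$, and let $f$ be constructible on $\Theta\times\R^N$. The set of $\theta$ with $f(\theta,\cdot)\in L^r$ is the zero set of a constructible function \cite[Theorem~1.2]{CM13}. Suppose this set is all of $\Theta$. Then, outside a subanalytic set whose fibers over $\Theta$ are null, $f$ is a finite sum of terms $c(\theta)g(\theta,z)\prod_i\log S_i(\theta,z)$. Here $c$ is constructible, $g$ and $S_i>0$ are subanalytic, and $g(\theta,\cdot)\in L^r$ for every $\theta$ \cite[Theorem~1.3]{CM13}.
\end{enumerate}
A constructible function is analytic on each cell of a finite subanalytic cell decomposition \cite[Section~2]{CM13}. Its zero set is thus the union of a subanalytic set and a null set.

We call $\Lambda(\delta)=\delta^a|\log\delta|^l$, where $a\in\mathbb Q$ and $l\ge0$ is an integer, a \emph{rate}. Any two rates satisfy $\Lambda\lesssim\Lambda'$ or $\Lambda'\lesssim\Lambda$ as $\delta\downarrow0$.

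\begin{lemma}[Generic asymptotics]\label{lem:asymp}
Let $c$ be constructible on $U\times(0,\delta_0)$. Every point of $U$ outside a thin set has a neighborhood $V$ on which one of the following holds. Either $c(\cdot,\delta)=0$ for all small $\delta$, or $c(\cdot,\delta)$ is smooth for small $\delta$ and there is a rate $\Lambda$ with
\[
 |c(u,\delta)|\approx\Lambda(\delta),\qquad|\partial_u^\nu c(u,\delta)|\lesssim_\nu\Lambda(\delta)\qquad(u\in V).
\]
\end{lemma}

\begin{proof}
Apply (C4) to the subanalytic functions from which $c$ is built. The complement of a thin set is covered by countably many balls on each of which, for small $\delta$,
\[
 c(u,\delta)=\delta^{-N_0}\sum_{l=0}^{l_0}h_l(u,\delta^{1/N})(\log\delta)^l,\qquad h_l(u,s)=\sum_{j\ge0}h_{j,l}(u)s^j,
\]
with $h_l$ analytic up to $s=0$. If the $h_{j,l}$ are not all identically zero, take the least $j$, and then the largest $l$, with $h_{j,l}\not\equiv0$. Put $\Lambda=\delta^{j/N-N_0}|\log\delta|^l$. Then $c/\Lambda\to(-1)^lh_{j,l}$ locally uniformly, together with all derivatives in $u$. It remains to discard the zero set of $h_{j,l}$.
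\end{proof}

The extremizer in H\"older's inequality for $b\ge0$ is $b^{r-1}$, which need not be constructible when $b$ is. The next lemma supplies a subanalytic substitute.

\begin{lemma}[Subanalytic dual weights]\label{lem:weights}
Let $r>1$ and $0<s_0<s_1$ be rational, let $L\in\N$, and let $\Theta$ be open and subanalytic. Let $b(\theta,\delta,y)\ge0$ be bounded and constructible on $\Theta\times(0,\delta_0)\times\R^N$, where $\delta_0<1$, and suppose that $b=0$ for $|y|>\delta^{-L}$. Then there is a bounded subanalytic $w\ge0$, also vanishing for $|y|>\delta^{-L}$, such that
\begin{equation}\label{eq:wnorm}
 \sup_{\theta\in\Theta}\int_0^{\delta_0}\int_{\R^N}(\delta^{-s_0}w)^{r'}\,dy\,\frac{d\delta}{\delta}<\infty,
\end{equation}
and such that, for almost every $\theta$,
\begin{equation}\label{eq:wpair}
 \limsup_{\delta\downarrow0}\delta^{s_1}\|b(\theta,\delta,\cdot)\|_r=\infty
 \quad\Longrightarrow\quad\lim_{\delta\downarrow0}\int_{\R^N}bw\,dy=\infty.
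\end{equation}
\end{lemma}

\begin{proof}
We may assume $b\le1$. Take a rational $\eps>0$ with $3r\eps<s_1-s_0$. Let $\mathcal S$ be a finite progression $s_1,s_1+\eps,s_1+2\eps,\ldots$ whose last term exceeds $NL$.

Fix $s\in\mathcal S$ and apply (C5) to $\delta^{s+\eps-1/r}b$, in the variables $z=(\delta,y)$. The set of $\theta$ for which this function is in $L^r$ is the union of a subanalytic set $\Theta_s$ and a null set. Over $\Theta_s$, the second part of (C5) gives $N_s\in\N$ and subanalytic functions $g_s\ge0$ and $S_s\ge3$ with
\begin{equation}\label{eq:major}
 b\le g_s(\log S_s)^{N_s},\qquad
 \int_0^{\delta_0}\int(\delta^{s+\eps}g_s)^r\,dy\,\frac{d\delta}{\delta}<\infty.
\end{equation}
For fixed $\theta$, the inequality holds outside a null subanalytic set. Hence, for all but finitely many $\delta$, it holds for almost every $y$. We may replace $g_s$ by $\min\{g_s,1\}\one_{|y|\le\delta^{-L}}$. By (C2), the integral in \eqref{eq:major} has a subanalytic majorant $C_s(\theta)\ge1$. Define
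\[
 w=\sum_{s\in\mathcal S}\one_{\Theta_s}(\theta)\,C_s(\theta)^{-1}\,\delta^{s_0}(\delta^{s+\eps}g_s)^{r-1}.
\]
Since $(r-1)r'=r$, this satisfies \eqref{eq:wnorm}.

Now let $\theta$ lie outside the null sets above and satisfy the hypothesis of \eqref{eq:wpair}. Let $s$ be the least element of $\mathcal S$ with $\|b(\theta,\delta,\cdot)\|_r=O(\delta^{-s})$. Then $s>s_1$ and $\theta\in\Theta_s$. By minimality, $\|b\|_r\ge\delta^{-s+\eps}$ along a sequence $\delta\downarrow0$.

The measure of $\{|y|\le\delta^{-L}:S_s(\theta,\delta,y)>t\}$ is constructible in $(\delta,t)$ and tends to zero as $t\to\infty$. By (C3) and (C4), we have $S_s\le\delta^{-C}$ outside a set of $y$ of measure at most one. Off that set, \eqref{eq:major} gives $g_s\ge\delta^\eps b$ for small $\delta$. Along our sequence, therefore,
\[
 \int bw\,dy\gtrsim_\theta\delta^{s_0+(s+2\eps)(r-1)}\big(\|b\|_r^r-1\big)
 \gtrsim\delta^{s_0-s+(3r-2)\eps}\longrightarrow\infty.
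\]
The left side is constructible in $\delta$, so it has a limit by (C1). This proves \eqref{eq:wpair}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(i)}\label{sec:unique}

For a patch $F:U\to\R^d$, let $p_F(\alpha)$ be the infimum of all $p$ such that the restriction of $F$ to some ball in $U$ is $(p,\alpha)$-admissible. Thus $p_F(\alpha)\ge p_\M(\alpha)$. The theorem will follow from a statement about one patch.

\begin{proposition}\label{prop:generic}
Let $\alpha>0$, and let $2<p<p_F(\alpha)$ be rational. There is a thin set $\Sigma\subset U$ with the following property. If $T$ is a compactly supported distribution on $U$ with $\E T\in L^p$ and $\dimH\supp T\le\alpha$, then $\supp T\subset\Sigma$.
\end{proposition}

If $F(U)$ lies in an affine hyperplane, then $|\E T|$ is constant in the normal direction, so $T=0$. We therefore assume that it does not. Fix a small $\delta_0$ such that $F$ is analytic near the closed $\delta_0$-neighborhood of $U$. The functions $x\cdot F$ with $|x|=1$ are analytic and nonconstant. By compactness they satisfy the hypothesis of Lemma~\ref{lem:vdc} for some $k$, and hence
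\begin{equation}\label{eq:decay}
 |I_\delta(u,x)|\lesssim\delta^{-1}|x|^{-1/k}\qquad(|x|\ge1).
\end{equation}

\subsection{Removing the oscillation}
We first pass to a semialgebraic bump and a bounded range of $x$. Let $\psi(z)=c_n(1-|z|^2)_+^{n+2}$, normalized so that $\int\psi=1$. Then $\psi\in C^{n+1}$. Put
\[
 J_\delta(u,x)=\int e(x\cdot F(v))\,\psi_\delta(v-u)\,dv.
\]

\begin{lemma}\label{lem:trunc}
Let $2<p<p_F(\alpha)$. There are $\beta>\alpha$ and $L\in\N$ such that, for every ball $B\subset U$, at least one $q\in\{2,p\}$ satisfies
\begin{equation}\label{eq:fail}
 \limsup_{\delta\downarrow0}\ \delta^{\beta/q'}\big\|\one_{|x|\le\delta^{-L}}J_\delta\big\|_{L^p_xL^q_u(B)}=\infty.
\end{equation}
\end{lemma}

\begin{proof}
Fix $p<p_1<p_F(\alpha)$. Choose $\beta>\alpha$, $\eta>0$ and $L$ so that
\[
 (1+\eta)\beta p\le\alpha p_1,\qquad(L/k-1)(p_1-p)>\beta p.
\]
The first condition also gives $(1+\eta)\beta(p-1)\le\alpha(p_1-1)$. Suppose that \eqref{eq:fail} fails on $B$ for both values of $q$.

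Let $0<\eps\le\delta^{1+\eta}$, and write $\Delta h=h-\psi_\eps*h$. For a large integer $M$, set $g=\sum_{j<M}\Delta^j\phi_\delta$. Then $\|g\|_1\le2^M$, $\supp g\subset B(0,M\delta)$, and
\[
 \|\phi_\delta-g*\psi_\eps\|_1=\|\Delta^M\phi_\delta\|_1\lesssim_M(\eps/\delta)^M\le\eps^{M\eta/(1+\eta)}.
\]
We fix $M$ so that the last expression is at most $\eps^{Ld}$. For $u$ in the concentric ball $B/2$, it follows that $I_\delta(u,x)=\int g(z)J_\eps(u+z,x)\,dz+O(\eps^{Ld})$. Minkowski's inequality gives
\begin{equation}\label{eq:transfer}
 \big\|\one_{|x|\le\eps^{-L}}I_\delta\big\|_{L^p_xL^q_u(B/2)}\lesssim\eps^{-\beta/q'}\qquad(q=2,p).
\end{equation}

Put $\eps_j=2^{-j}\delta^{1+\eta}$. On $|x|\le\eps_0^{-L}$ use $|I_\delta|\le1$. On $\eps_{j-1}^{-L}<|x|\le\eps_j^{-L}$ use the bound $|I_\delta|\lesssim\eps_j^{L/k-1}$, which follows from \eqref{eq:decay}. Together with \eqref{eq:transfer}, these give
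\begin{align*}
 \int_{\R^d}\int_{B/2}|I_\delta|^{p_1}\,du\,dx
 &\lesssim\eps_0^{-\beta(p-1)}+\sum_{j\ge1}\eps_j^{(L/k-1)(p_1-p)-\beta(p-1)}\lesssim\delta^{-\alpha(p_1-1)},\\
 \int_{\R^d}\Big(\int_{B/2}|I_\delta|^2\,du\Big)^{p_1/2}dx
 &\lesssim\eps_0^{-\beta p/2}+\sum_{j\ge1}\eps_j^{(L/k-1)(p_1-p)-\beta p/2}\lesssim\delta^{-\alpha p_1/2}.
\end{align*}
So $F$ is $(p_1,\alpha)$-admissible on $B/2$, contrary to $p_1<p_F(\alpha)$.
\end{proof}

Next we average over dilates of $x$. Define
\[
 \omega(t)=t^{2d}\Big(\frac{\sin(\pi t/4)}{\pi t/4}\Big)^{4d+4},\qquad\kappa(\lambda)=\int_\R\omega(t)e(t\lambda)\,dt.
\]
The function $\omega$ is even and nonnegative, it is positive on $[1/2,2]$, and
\begin{equation}\label{eq:omega}
 \int_\R\omega(t)(|t|^{-d}+|t|^d)\,dt<\infty.
\end{equation}
The function $\kappa$ is a real multiple of a derivative of a convolution power of $\one_{[-1/8,1/8]}$. It is thus piecewise polynomial with finitely many pieces, and so semialgebraic. By (C2), the bounded real functions
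\begin{align}
 a_\delta(u,v,x)&=\int\kappa\big(x\cdot(F(v)-F(v'))\big)\psi_\delta(v'-u)\,dv'
 =\int\omega(t)\overline{J_\delta(u,tx)}\,e(tx\cdot F(v))\,dt,\label{eq:a}\\
 b_\delta(u,x)&=\int a_\delta(u,v,x)\psi_\delta(v-u)\,dv=\int\omega(t)|J_\delta(u,tx)|^2\,dt\label{eq:b}
\end{align}
are constructible in all their variables, including $\delta$. The averaging loses very little.

\begin{lemma}\label{lem:reverse}
For every integer $M\ge2$ and every $\rho\ge1$, uniformly in $\delta$, $u$ and $x$,
\[
 |J_\delta(u,x)|^2\lesssim_M\rho\,b_\delta(u,x)+\rho^{-M}.
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be the image of $\psi_\delta(v-u)\,dv$ under $v\mapsto x\cdot F(v)$, so that $\widehat\sigma(-t)=J_\delta(u,tx)$. The function $H(\lambda)=\sigma((-\infty,\lambda])$ takes values in $[0,1]$ and is constructible in $(\delta,u,x,\lambda)$. By (C1), there is a nonempty set $Z\subset\R$ of $O_M(1)$ points such that $H',\ldots,H^{(M)}$ are monotone and of constant sign on each component of $\R\setminus Z$.

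Write $D=\dist(\lambda,Z)$. We claim that $|H^{(j)}(\lambda)|\lesssim_jD^{-j}$ for $0\le j\le M$. Indeed, for $j\ge1$ we have $|H^{(j)}|\ge|H^{(j)}(\lambda)|$ on one of the two intervals of length $D/2$ with endpoint $\lambda$. Integrating over that interval and using the bound for $H^{(j-1)}$ proves the claim by induction. Consequently $H(\lambda+s)$ differs from its Taylor polynomial of degree $M-1$ at $\lambda$ by $O((|s|/D)^M)$ for all $s\in\R$. For $|s|\le D/2$ this is Taylor's theorem, and for larger $|s|$ each term can be bounded separately.

Choose $\zeta$ with $\widehat\zeta\in C_c^\infty((-2,-1/2))$ and $\widehat\zeta(-1)=1$. All moments of $\zeta'$ vanish, so
\[
 |\zeta*\sigma(\lambda)|=|\zeta'*H(\lambda)|\lesssim\dist(\lambda,Z)^{-M}.
\]
Plancherel's theorem and \eqref{eq:b} give $\|\zeta*\sigma\|_2^2\lesssim b_\delta(u,x)$. We apply Cauchy--Schwarz on the $\rho$-neighborhood of $Z$ and the pointwise bound elsewhere, and obtain
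\[
 |J_\delta(u,x)|\le\|\zeta*\sigma\|_1\lesssim\rho^{1/2}b_\delta(u,x)^{1/2}+\rho^{1-M}.
\]
Squaring proves the lemma.
\end{proof}

\subsection{Cutoff estimates at one scale}

\begin{lemma}\label{lem:cutoff}
Let $2<p<p_F(\alpha)$ be rational. There are $\gamma>\alpha$ and a thin set $\Sigma\subset U$ with the following property. For each $u_*\in U\setminus\Sigma$ there are a ball $V\subset U$ centered at $u_*$ and an exponent $q\in\{2,p\}$ such that
\begin{equation}\label{eq:cutoff}
 |\la T,h\ra|\lesssim\big(\delta^{\gamma-n}|\Omega|\big)^{1/q'}\|\E T\|_p
\end{equation}
for all small $\delta$. Here $T$ is any compactly supported distribution on $U$ with $\E T\in L^p$, the function $h\in C_c^\infty(V/2)$ satisfies $|\partial^\nu h|\lesssim\delta^{-|\nu|}$ for $|\nu|\le n+1$, and $\Omega$ is the $\delta$-neighborhood of $\supp h$.
\end{lemma}

\begin{proof}
Take $\beta$ and $L$ from Lemma~\ref{lem:trunc}. Fix a rational $\gamma\in(\alpha,\beta)$, and put $r=p/2$.

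\smallskip\noindent\textit{Step 1: the weights.}
Parametrize the balls $B_\theta$ with closure in $U$ by their centers and radii. The parameter $\theta$ ranges over a bounded open semialgebraic set $\Theta$. Define
\begin{align*}
 b^{(2)}(\theta,\delta,y)&=\one_{|x|\le\delta^{-L}}\int_{B_\theta}b_\delta(u,x)\,du,&y&=x,\\
 b^{(p)}(\theta,\delta,y)&=\one_{|x|\le\delta^{-L}}\one_{B_\theta}(u)\,b_\delta(u,x),&y&=(u,x).
\end{align*}
These functions are bounded and constructible. If $\delta_0$ is small, they vanish for $|y|>\delta^{-L-1}$. For any $\eps>0$, Lemma~\ref{lem:reverse} with $\rho=\delta^{-\eps}$ and $M$ large gives
\[
 \big\|\one_{|x|\le\delta^{-L}}J_\delta\big\|_{L^p_xL^q_u(B_\theta)}^2\lesssim_\eps\delta^{-\eps}\|b^{(q)}(\theta,\delta,\cdot)\|_r+1.
\]
Apply Lemma~\ref{lem:weights} to $b^{(q)}$, with $s_0=2\gamma/q'$ and a rational $s_1\in(2\gamma/q',2\beta/q')$. Call the resulting weight $w_q$. By \eqref{eq:fail}, each $\theta$ satisfies the hypothesis of \eqref{eq:wpair} for at least one $q$. Hence
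\begin{equation}\label{eq:large}
 \sum_{q\in\{2,p\}}\int b^{(q)}w_q\,dy\longrightarrow\infty\qquad\text{for almost every }\theta.
\end{equation}

Set $W_q(\delta,u,x)=\int_\Theta w_q\,d\theta$, and note that $W_2$ does not depend on $u$. With $N=d(L+1)$, define for $u\in U$ and $|\nu|\le N$
\begin{align*}
 G_q(u,\delta)&=\int W_q(\delta,u,x)\,b_\delta(u,x)\,dx,\\
 Z_q(u,\delta)&=\int_\Theta\int(\delta^{-2\gamma/q'}w_q)^{r'}\,dx\,d\theta,\\
 K_q(u,v,\delta)&=\psi_\delta(v-u)\int W_q(\delta,u,x)\,a_\delta(u,v,x)\,dx,\\
 c_{q,\nu}(v,\delta)&=\int_U(u-v)^\nu K_q(u,v,\delta)\,du.
\end{align*}
For fixed $\delta$, every integrand is bounded and has bounded support. Also $w_q^{r'}$ is subanalytic, because $r'$ is rational. By (C2), all these functions are constructible. Moreover,
\begin{equation}\label{eq:K}
 \int K_q(u,v,\delta)\,dv=G_q(u,\delta),\qquad\int|K_q(u,v,\delta)|\,dv\lesssim\delta^{-N}.
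\end{equation}
Let $\Sigma$ be the union of the thin sets given by Lemma~\ref{lem:asymp} for the finitely many functions $G_q$, $Z_q$ and $c_{q,\nu}$. Fix $u_*\notin\Sigma$ and a ball $V\subset U$ centered at $u_*$ on which the conclusion of that lemma holds for all of them.

\smallskip\noindent\textit{Step 2: a large, slowly varying function.}
By Tonelli's theorem,
\[
 \int_V(G_2+G_p)\,du\ge\int_{\{\theta:B_\theta\subset V\}}\sum_q\int b^{(q)}w_q\,dy\,d\theta.
\]
The right side tends to infinity by \eqref{eq:large} and Fatou's lemma. We can thus fix $q$ so that $G_q\approx\Lambda_0$ on $V$ for a rate $\Lambda_0\to\infty$.

By \eqref{eq:wnorm}, $Z_q$ is integrable with respect to $du\,d\delta/\delta$. It is therefore bounded on $V$ for small $\delta$, since it is zero or comparable to a rate there. H\"older's inequality in $\theta$ gives
\begin{equation}\label{eq:W}
 \|W_q(\delta,u,\cdot)\|_{r'}\lesssim\delta^{2\gamma/q'}\qquad(u\in V).
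\end{equation}

Take $0\le g\in C_c^\infty(V)$ with $\int g=1$, and expand $g(u)$ about $v$ to order $N$. Since $K_q$ is supported where $|u-v|\le\delta$, \eqref{eq:K} yields
\[
 \Lambda_0\approx\iint g(u)K_q(u,v,\delta)\,dv\,du=\sum_{|\nu|\le N}\frac1{\nu!}\int_V\partial^\nu g(v)\,c_{q,\nu}(v,\delta)\,dv+O(\delta).
\]
So one of these functions, say $c=c_{q,\nu_0}$, has a rate $\Lambda\gtrsim\Lambda_0$. On $V$ we then have
\begin{equation}\label{eq:c}
 |\partial^\nu(\Lambda/c)|\lesssim_\nu1,\qquad G_q^{1/2}\lesssim\Lambda.
\end{equation}

\smallskip\noindent\textit{Step 3: reproducing the cutoff.}
For small $\delta$ we have $\Omega\subset V$. For $u\in\Omega$, put
\[
 \varphi_u(v)=\frac{\Lambda(\delta)}{c(v,\delta)}\,h(v)\,(u-v)^{\nu_0}\psi_\delta(v-u),\qquad R(u,x)=\E(\varphi_uT)(x).
\]
By \eqref{eq:c} and Lemma~\ref{lem:square},
\begin{equation}\label{eq:R}
 \|R\|_{L^p_xL^q_u(\Omega)}\lesssim\delta^{-n/q'}\|\E T\|_p.
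\end{equation}
Write $h=(h/c)\,c$, and insert the definition of $c$ and the second formula in \eqref{eq:a}. This gives
\[
 h(v)=\frac1\Lambda\int_\Omega\int_{\R^d}\int_\R W_q(\delta,u,x)\,\omega(t)\,\overline{J_\delta(u,tx)}\,\varphi_u(v)\,e(tx\cdot F(v))\,dt\,dx\,du.
\]
The integral converges absolutely in $C^{n+1}$, by \eqref{eq:omega} and $n+1\le d$. We may therefore apply $T$ under the integral sign. Cauchy--Schwarz in $(x,t)$, together with \eqref{eq:b} and \eqref{eq:c}, gives
\begin{equation}\label{eq:Y}
 |\la T,h\ra|\le\frac1\Lambda\int_\Omega G_q^{1/2}Y^{1/2}\,du\lesssim|\Omega|^{1/q'}\|Y\|_{L^{q/2}(\Omega)}^{1/2},
\end{equation}
where
\[
 Y(u)=\int_\R\omega(t)\int_{\R^d}W_q(\delta,u,x)\,|R(u,tx)|^2\,dx\,dt.
\]
If $q=p$, apply H\"older's inequality in $x$ with exponents $r'$ and $r$ for each $u$, and then take the $L^r(\Omega)$ norm. If $q=2$, first integrate in $u$, using that $W_2$ is independent of $u$, and then apply H\"older's inequality in $x$. In both cases \eqref{eq:W} gives
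\[
 \|Y\|_{L^{q/2}(\Omega)}\lesssim\delta^{2\gamma/q'}\|R\|_{L^p_xL^q_u(\Omega)}^2\int_\R\omega(t)|t|^{-2d/p}\,dt.
\]
The last integral is finite by \eqref{eq:omega}. Substituting this bound and \eqref{eq:R} into \eqref{eq:Y} proves \eqref{eq:cutoff}.
\end{proof}

\subsection{Summation over scales and descent}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
Take $\gamma$ and $\Sigma$ from Lemma~\ref{lem:cutoff}. Let $u_*\in U\setminus\Sigma$, with its ball $V$ and exponent $q$. Fix $\alpha<s<\gamma$, so that $\mathcal H^s(\supp T)=0$.

We use the partition of unity of Harvey and Polking \cite[Lemma~3.1]{HP}, in the form given in \cite[Lemma~3.5]{CP}. For every small $\delta_*$, it provides finitely many dyadic cubes $Q$ with disjoint interiors, side lengths $\ell(Q)\le\delta_*$, and $\sum_Q\ell(Q)^s\le1$. It also provides smooth functions $\chi_Q$, supported in $\frac32Q$, such that $|\partial^\nu\chi_Q|\lesssim_\nu\ell(Q)^{-|\nu|}$ and $\sum_Q\chi_Q=1$ near $\supp T$.

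Let $g\in C_c^\infty(V/2)$. For dyadic $\delta\le\delta_*$, the function $h^\delta=g\sum_{\ell(Q)=\delta}\chi_Q$ satisfies the hypotheses of Lemma~\ref{lem:cutoff}, since the enlarged cubes of one size have bounded overlap. There are at most $\delta^{-s}$ such cubes, so $|\Omega|\lesssim\delta^{n-s}$. Hence
\[
 |\la T,g\ra|\le\sum_{\delta\le\delta_*}|\la T,h^\delta\ra|\lesssim_g\delta_*^{(\gamma-s)/q'}\|\E T\|_p.
\]
Letting $\delta_*\downarrow0$ shows that $T=0$ on $V/2$. Thus $u_*\notin\supp T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
A tempered function in $L^{p,\infty}$ with compact Fourier support lies in $L^{p_0}$ for every finite $p_0>p$; see \cite[Lemma~2.1(iii) and (2.4)]{CP}. By \eqref{eq:lower}, $p_\M(\alpha)>2$. We may therefore assume that $f\in L^p$, where $2<p<p_\M(\alpha)$ and $p$ is rational.

Suppose $f\ne0$. Let $n$ be the least dimension of an analytic submanifold $\mathcal N\subset\M$ such that some nonzero $L^p$ function has Fourier support in $E\cap\mathcal N$. A nonzero exponential polynomial is not in $L^p$, so $n\ge1$. After multiplying the Fourier transform by a smooth cutoff, we may assume that its support lies in the image of an $n$-dimensional patch $F:U\to\mathcal N$. Lemma~\ref{lem:tangential} gives $T\ne0$ with $\E T\in L^p$ and $F(\supp T)\subset E$.

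Since $p<p_\M(\alpha)\le p_F(\alpha)$, Proposition~\ref{prop:generic} shows that $\supp T$ is thin. It is thus covered by countably many compact subsets of analytic submanifolds of $U$ of dimension less than $n$. By Baire's theorem, one of these contains a nonempty relatively open part of $\supp T$. For a suitable smooth cutoff $g$, the distribution $gT$ is then nonzero and supported in a submanifold of dimension less than $n$. By \eqref{eq:mult}, $\E(gT)\in L^p$. This contradicts the choice of $n$ and proves the theorem.
\end{proof}

In the presence of translation symmetry, the descent is unnecessary.

\begin{corollary}\label{cor:invariant}
Let $\M=F(\R^m)$, where $F(u)=(u,\Phi(u))$ is polynomial. Suppose that for each $a\in\R^m$ there is an invertible matrix $A_a$ with $F(u+a)=A_aF(u)+F(a)$. Then $p_\M(\alpha)=p_F(\alpha)$, where $F$ is restricted to any ball $U$.
\end{corollary}

\begin{proof}
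Otherwise choose a rational $p$ with $p_\M(\alpha)<p<p_F(\alpha)$. Theorem~\ref{thm:main}(ii), which is proved independently in the next section, gives a compactly supported measure $T\ne0$ on $\R^m$ with $\E T\in L^p$ and $\dimH\supp T\le\alpha$. These two properties survive multiplication by smooth cutoffs. They also survive translation by $a$, which replaces $|\E T(x)|$ by $|\E T(A_a^{\mathsf T}x)|$. So we can arrange that $\supp T$ lies in $U$ and meets $U\setminus\Sigma$. This contradicts Proposition~\ref{prop:generic}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}(ii) and~\ref{thm:Ck}}\label{sec:exist}

In this section the function $\Phi$ in a patch need only be continuous near $\overline U$. Admissibility is defined as before, and \eqref{eq:mult} remains valid when $T$ is a measure.

\begin{proposition}\label{prop:random}
Suppose that $F$ is $(p,\alpha_1)$-admissible and that $\alpha>\alpha_1$. Then there is a probability measure $\sigma$ with compact support in $U$ such that $\dimH\supp\sigma\le\alpha$ and $\E\sigma\in L^p(\R^d)$.
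\end{proposition}

\begin{proof}
By \eqref{eq:A}, there are $\delta'>0$ and $u'\in U$ with $I_{\delta'}(u',\cdot)\in L^p$. Choose a ball $B\subset U$ on whose closure $\phi_{\delta'}(\cdot-u')$ is positive. By \eqref{eq:mult},
\begin{equation}\label{eq:cont}
 \|\E h\|_p\lesssim\|h\|_{C^{n+1}}\qquad(h\in C_c^\infty(B)).
\end{equation}

Let $h\in C_c^\infty(B)$ be a probability density, and put $N=\lceil\delta^{-\alpha}\rceil$. Choose $u_1,\ldots,u_N$ independently with density $h$, and set
\[
 \widetilde h=\frac1N\sum_{i=1}^N\phi_\delta(\cdot-u_i).
\]
For small $\delta$, this is again a probability density in $C_c^\infty(B)$. We have $\E\widetilde h(x)=N^{-1}\sum_iI_\delta(u_i,x)$, and the expectation of this sum is $\E(h*\phi_\delta)(x)$.

For independent copies $X_i$ of a bounded random variable $X$, Rosenthal's inequality \cite{Rosenthal} gives
\[
 \mathbb E\Big|\frac1N\sum_{i=1}^N(X_i-\mathbb EX_i)\Big|^p\lesssim_pN^{1-p}\,\mathbb E|X|^p+N^{-p/2}(\mathbb E|X|^2)^{p/2}.
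\]
Apply this for each $x$ and integrate. Since $h$ is bounded, \eqref{eq:A} and \eqref{eq:B} yield
\[
 \mathbb E\|\E\widetilde h-\E(h*\phi_\delta)\|_p^p\lesssim_h\delta^{(\alpha-\alpha_1)(p-1)}+\delta^{(\alpha-\alpha_1)p/2}\longrightarrow0.
\]
Also $\|\E(h*\phi_\delta)-\E h\|_p\to0$ by \eqref{eq:cont}. So for all sufficiently small $\delta$, some choice of points in $\supp h$ makes $\|\E\widetilde h-\E h\|_p$ as small as we wish.

Start from any $h_0$ and iterate. We obtain densities $h_j$ and scales $\delta_j$ with $2\delta_1<\dist(\supp h_0,\partial B)$, $\delta_{j+1}\le\delta_j/2$, and $\|\E h_j-\E h_{j-1}\|_p\le2^{-j}$. All the $h_i$ with $i\ge j$ are supported in one union of $\lceil\delta_j^{-\alpha}\rceil$ closed balls of radius $2\delta_j$. Any weak limit point $\sigma$ is therefore a probability measure with compact support in $B$ of dimension at most $\alpha$. By Fatou's lemma, $\|\E\sigma\|_p\le\|\E h_0\|_p+1$.
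\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By \eqref{eq:mono}, some patch is $(p,\alpha_1)$-admissible with $\alpha_1<\alpha$. Let $\mu$ be the image under $F$ of the measure in Proposition~\ref{prop:random}. Since $F$ is Lipschitz and $\widehat\mu(x)=\E\sigma(-x)$, this measure has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Ck}]
Take an $m$-dimensional graph patch $F:U\to\M$ that is $C^k$ near $\overline U$. We use the adapted frames of \cite[Section~3.1]{CP}. Let $V^{(j)}(u)$ be the span of the derivatives of $F$ at $u$ of orders $1,\ldots,j$. Consider pairs $(u,A)$, where $u\in\overline U$ and $A$ is an orthogonal matrix whose first $r_j$ columns span $V^{(j)}(u)$ for every $j$. The ranks are constant, so these pairs form a compact set. Let $D_\delta$ be the diagonal matrix with entry $\delta^j$ in the positions $r_{j-1}<\ell\le r_j$. Then $\det D_\delta=\delta^{P_\M}$. Put
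\[
 \Psi_{u,A,\delta}(z)=D_\delta^{-1}A^{\mathsf T}\big(F(u+\delta z)-F(u)\big),\qquad|z|\le1.
\]

By Taylor's theorem, the map $(u,A,\delta)\mapsto\Psi_{u,A,\delta}\in C^k$ extends continuously to $\delta=0$. For $r_{j-1}<\ell\le r_j$, the $\ell$th component of the limit is $e_\ell\cdot D^jF(u)[z,\ldots,z]/j!$, where $e_\ell$ is the $\ell$th column of $A$. These homogeneous polynomials are linearly independent. Indeed, a vector in $V^{(j)}(u)$ that is orthogonal to $V^{(j-1)}(u)$ and to all derivatives of order $j$ must be zero. Hence $y\cdot\Psi_{u,A,0}$ is a nonconstant polynomial of degree at most $k$ whenever $|y|=1$. By compactness, Lemma~\ref{lem:vdc} applies to the family of all $y\cdot\Psi_{u,A,\delta}$ with $|y|=1$ and $\delta$ small. It gives
\begin{equation}\label{eq:box}
 |I_\delta(u,x)|\lesssim(1+|D_\delta A^{\mathsf T}x|)^{-1/k}\lesssim\big(1+\delta|\nabla(x\cdot F)(u)|\big)^{-1/k}.
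\end{equation}

Note that $p>2d/\alpha\ge2kd$. The first bound in \eqref{eq:box} shows that the left side of \eqref{eq:A} is $O(\delta^{-P_\M})$. Next apply the sublevel estimate of Lemma~\ref{lem:vdc} to $x\cdot F/|x|$. With the second bound in \eqref{eq:box}, it gives
\[
 \int_U|I_\delta(u,x)|^2\,du\lesssim\min\Big\{1,\ \sum_{j\ge0}2^{-2j/k}\Big(\frac{2^j}{\delta|x|}\Big)^{1/k}\Big\}\lesssim(1+\delta|x|)^{-1/k}.
\]
So the left side of \eqref{eq:B} is $O(\delta^{-d})$. The patch is thus $(p,\alpha_1)$-admissible with $\alpha_1=\max\{P_\M/(p-1),2d/p\}<\alpha$, and Proposition~\ref{prop:random} applies.
\end{proof}

\section{Applications}\label{sec:app}

Throughout this section, $\M$ is as in Theorem~\ref{thm:main}.

\subsection{Full manifolds and Tarry's problem}
When $\alpha=m$, the threshold for arbitrary distributions is already reached by smooth densities.

\begin{corollary}\label{cor:tarry}
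The exponent $p_\M(m)$ is the infimum of all $p$ such that some nonzero smooth compactly supported density on an analytic submanifold of $\M$ has Fourier transform in $L^p$. If $\M$ is the Parsell--Vinogradov manifold parametrized by $F(u)=(u^\nu)_{1\le|\nu|\le k}$, where $u\in\R^m$ and $k\ge2$, then
\[
 p_\M(m)=\inf\{p:\E\one_{[0,1]^m}\in L^p\}.
\]
\end{corollary}

\begin{proof}
Both infima are at least $p_\M(m)$ by Theorem~\ref{thm:main}(i). If $p>p_\M(m)$, then \eqref{eq:A} shows that $I_\delta(u,\cdot)\in L^p$ for some patch and some $u$ and $\delta$. This proves the first assertion. For the second, Corollary~\ref{cor:invariant} lets us take the patch to be a restriction of $F$. By \eqref{eq:mult} and the M.~Riesz theorem, $\E\one_Q\in L^p$ for a small cube $Q$ around $u$. Translations and dilations of $\R^m$ induce affine symmetries of $\M$, so $Q$ can be replaced by $[0,1]^m$.
\end{proof}

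The last infimum is the convergence exponent of Tarry's problem. It was found in \cite{AKC} for $m=1$ and in \cite{BGZZ} for $m=2$; see \cite{BS} for the quadratic case and the best general lower bound. The second assertion of the corollary can also be reached by affine smoothing. The first does not require any symmetry.

\subsection{Convolution powers}
Cao and Pham \cite[Section~5.3]{CP} used their theorem to rule out $L^2$ densities for convolution powers. Theorem~\ref{thm:main} gives the optimal form of this obstruction.

\begin{corollary}
Let $\ell\ge2$ be an integer and $0<\alpha\le m$, and suppose $2\ell\ne p_\M(\alpha)$. There is a compactly supported probability measure $\mu$ on $\M$ with $\dimH\supp\mu\le\alpha$ and $\mu^{*\ell}\in L^2(\R^d)$ if and only if $2\ell>p_\M(\alpha)$.
\end{corollary}

\begin{proof}
By Plancherel's theorem, $\mu^{*\ell}\in L^2$ is equivalent to $\widehat\mu\in L^{2\ell}$. Apply both parts of Theorem~\ref{thm:main}.
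\end{proof}

\section{Examples}\label{sec:ex}

We now prove Theorem~\ref{thm:explicit}. Both families satisfy the hypothesis of Corollary~\ref{cor:invariant}, with $\det A_a=1$. It is therefore enough to test admissibility for the standard parametrization on balls in $\R^m$.

\subsection{Products of moment curves}
We begin with one factor.

\begin{proposition}\label{prop:curve}
Let $F(t)=(t,\ldots,t^k)$, where $k\ge1$. Put $P=k(k+1)/2$, let $U$ be a bounded interval, and let $p>2$. Then
\[
 \int_{\R^k}|I_\delta(u,x)|^p\,dx=C_p\,\delta^{-P},
\]
where $C_p=\infty$ if $p<P+1$ and $0<C_p<\infty$ if $p>P+1$. For $p>P+1$ and $\tau=\max\{k,P+1-p/2\}$,
\begin{equation}\label{eq:tau}
 \delta^{-\tau}\lesssim\int_{\R^k}\Big(\int_U|I_\delta|^2\,du\Big)^{p/2}dx\lesssim\delta^{-\tau}|\log\delta|.
\end{equation}
\end{proposition}

\begin{proof}
Write $\pi_x(t)=x\cdot F(t)$. The substitution $x\mapsto(\delta^j\pi_x^{(j)}(u)/j!)_{j=1}^k$ gives the identity, with $C_p=\|\E\phi\|_p^p$. This is infinite for $2<p<P+1$ by \cite[Theorem~1.1]{GIZZ}. Assume from now on that $p>P+1$.

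Following \cite{AKC}, put $H_x(t)=\max_{1\le j\le k}|\pi_x^{(j)}(t)|^{1/j}$. Split $[u-\delta,u+\delta]$ into $O(1)$ intervals on each of which $\pi_x'$ is monotone and a single $j$ attains this maximum. Van der Corput's lemma gives
\[
 |I_\delta(u,x)|\lesssim\Big(1+\delta\min_{|t-u|\le\delta}H_x(t)\Big)^{-1}.
\]
For dyadic $\lambda\ge1$, write $\eps=\delta/\lambda$ and $S_\lambda(x)=\{t\in2U:H_x(t)\le1/\eps\}$. This set is a union of $O(1)$ intervals. Let $\ell_\lambda(x)$ be the largest of their lengths, and let $X_\lambda=\{x:S_\lambda(x)\ne\varnothing\}$. Then
\begin{equation}\label{eq:levels}
 |I_\delta(u,\cdot)|\lesssim\sum_\lambda\lambda^{-1}\one_{X_\lambda},\qquad
 \int_U|I_\delta(u,\cdot)|^2\,du\lesssim\sum_\lambda\lambda^{-2}(\delta+\ell_\lambda)\one_{X_\lambda}.
\end{equation}

If $x\in X_\lambda$, Taylor's formula gives $|\pi_x^{(j)}|\lesssim\eps^{-j}$ for all $1\le j\le k$ at some point of a fixed $\eps$-net of $2U$. Hence $|X_\lambda|\lesssim\eps^{-P-1}$, and the first bound in \eqref{eq:levels} shows that $C_p<\infty$. If $\ell_\lambda(x)\ge\ell$, then $|\pi_x'|\le1/\eps$ on an interval of length $\ell$. By Markov's inequality for polynomials, $|\pi_x^{(j)}|\lesssim\eps^{-1}\ell^{1-j}$ for all $1\le j\le k$ at some point of a fixed $\ell$-net. Thus $|\{\ell_\lambda\ge\ell\}|\lesssim\eps^{-k}\ell^{k-P-1}$. Summing over dyadic $\ell$, we find
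\[
 \int_{X_\lambda}(\delta+\ell_\lambda)^{p/2}\,dx\lesssim\delta^{p/2}\eps^{-P-1}+\sum_{\delta\lesssim\ell\lesssim1}\eps^{-k}\ell^{p/2+k-P-1}\lesssim\lambda^{P+1}\delta^{-\tau}|\log\delta|.
\]
Since $\sum_\lambda\lambda^{-2+2(P+1)/p}<\infty$, the triangle inequality in $L^{p/2}$ gives the upper bound in \eqref{eq:tau}.

For the lower bound, the ball $|x|\le c/\delta$ contributes $\gtrsim\delta^{-k}$. This suffices when $k=1$. For $k\ge2$, take about $\delta^{-1}$ points $t\in U$ that are $3\delta$-separated, and consider the parallelepipeds
\[
 \big\{x:\ |\pi_x^{(j)}(t)|\le c\delta^{-j}\ \text{for }1\le j<k,\quad c\delta^{-k}\le\pi_x^{(k)}\le2c\delta^{-k}\big\}.
\]
Each has volume $\approx\delta^{-P}$. They are disjoint, because $\pi_x^{(k-1)}$ is affine with slope $\pi_x^{(k)}$. If $c$ is small, then $|I_\delta(u,x)|\ge1/2$ on the one indexed by $t$ whenever $|u-t|\le\delta$. Together they contribute $\gtrsim\delta^{p/2-P-1}$.
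\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}(i)]
Since $p_\M(\alpha)$ does not depend on $\phi$, we take $\phi$ to be a product of one-dimensional bumps. Over a cube, both integrals in Definition~\ref{def:main} then factor. Every ball lies between two cubes, so Proposition~\ref{prop:curve} decides admissibility. It fails for $p<1+\max_iP_i$. For $p>1+\max_iP_i$, the inequalities
\[
 \sum_iP_i\le\alpha(p-1),\qquad\sum_i\max\{k_i,\,P_i+1-p/2\}\le\frac{\alpha p}2
\]
are necessary, and they are sufficient when strict. The second says that
\[
 \sum_{i\in S}(P_i+1)+\sum_{i\notin S}k_i\le\frac{(\alpha+|S|)p}{2}\qquad\text{for every }S\subset\{1,\ldots,m\}.
\]
Solving for $p$ gives the formula.
\end{proof}

\subsection{Quadratic manifolds}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}(ii)]
Write $x=(\xi,y)\in\R^m\times\R^{d-m}$. As in \cite{CLMP,Deo}, we use the extension of a Gaussian, $g=\E(e^{-\pi|\cdot|^2})$. It satisfies
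\begin{equation}\label{eq:gauss}
 |g(\xi,y)|=\det(I+H_y^2)^{-1/4}\exp\big(-\pi\,\xi\cdot(I+H_y^2)^{-1}\xi\big).
\end{equation}
Integration in $\xi$ shows that $\|g\|_p^p$ is a constant multiple of the integral defining $p_Q$. Expanding the phase at $u$ gives
\[
 |I_\delta(u,x)|=\big|\E\phi\big(\delta(\xi+H_yu),\delta^2y\big)\big|.
\]

If a ball is $(p,\alpha)$-admissible, then $\E\phi\in L^p$. Using a fine lattice of points $a$, write the Gaussian as $\sum_ah_a\,\phi(\cdot-a)$, with $h_a\in C_c^\infty$ and $\sum_a\|\widehat{h_a}\|_1<\infty$. By \eqref{eq:mult} and translation symmetry, $g\in L^p$. Together with \eqref{eq:lower}, this gives $p_\M(\alpha)\ge\max\{2d/\alpha,p_Q\}$.

Conversely, let $p>\max\{2d/\alpha,p_Q\}$, so that $g\in L^p$. The bump $\phi$ is a $C_c^\infty$ multiple of the Gaussian. So $\E\phi$ is the convolution of $g$, in the variable $\xi$, with an integrable function. By Minkowski's inequality, it suffices to verify \eqref{eq:A} and \eqref{eq:B} with $g(\delta(\xi+H_yu),\delta^2y)$ in place of $I_\delta$.

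The first integral equals $|U|\,\delta^{-(2d-m)}\|g\|_p^p$. For the second, diagonalize $H_y$ in \eqref{eq:gauss} and integrate the Gaussians to obtain
\[
 \int_{\R^m}\big|g\big(\delta(\xi+H_yu),\delta^2y\big)\big|^2e^{-2\pi|u|^2}\,du=2^{-m/2}\big|g\big(\delta\xi,\delta\sqrt{1+\delta^2}\,y\big)\big|^2.
\]
The second integral is therefore $O(\delta^{-d})$. Finally, $d\le\alpha p/2$ and $2d-m\le\alpha(p-1)$, since $p>2d/\alpha$ and $\alpha\le m$. The patch is thus $(p,\alpha)$-admissible, which completes the proof.
\end{proof}

\end{document}
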